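\documentclass[prd,onecolumn,nofootinbib,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Chr}{\{^{\,\,\rho}_{\mu\,\nu}\}_g}
\newcommand{\Gam}{\Gamma^{\,\,\rho}_{\mu\,\nu}}

\begin{document}

\title{PURELY AFFINE GRAVITY FOR ELECTROMAGNETIC FIELDS OF ARBITRARY STRENGTH AND ANY COSMOLOGICAL CONSTANT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of the Eddington and Ferraris-Kijowski purely affine Lagrangians is known to be inequivalent to the Einstein-Maxwell Lagrangian with the cosmological constant $\Lambda$, and to fail for fields above a scale set by $\Lambda$.
We show that no gauge-invariant connection constructed from the metric and the electromagnetic field, with or without torsion and of any differential order, gives a purely affine description of all Einstein-Maxwell solutions.
We then show that the obstruction disappears if the connection transforms under electromagnetic gauge transformations.
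We construct a single-valued, first-order Lagrangian that depends only on the symmetrized Ricci tensor of a symmetric connection, the electromagnetic potential and its covariant derivative, and whose field equations are exactly the Einstein-Maxwell equations for any $\Lambda$, including zero.
In a suitable gauge it describes every solution, however strong the field, on any compact region that admits a potential and a time function with timelike gradient.
The construction extends to Yang-Mills and Higgs fields.
If second derivatives of the potential are allowed, there is also an explicit Lagrangian that is a sum of gravitational, electromagnetic and cosmological terms.
\keywords{purely affine gravity; Einstein-Maxwell equations; cosmological constant; Legendre transformation; gauge invariance.}
\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

The gravitational field of general relativity can be described by a metric, by a metric together with an independent connection, or by a connection alone.
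The last, {\em purely affine} description goes back to Eddington and Schr\"{o}dinger~\cite{Edd,Schr} and was extended to matter fields by Kijowski~\cite{Kij}.
Its Lagrangian density contains the symmetrized Ricci tensor $P_{\mu\nu}$ of a symmetric connection, the matter fields and their first covariant derivatives.
The metric is recovered as the momentum conjugate to $P_{\mu\nu}$.
Ferraris and Kijowski showed that the three descriptions are related by Legendre transformations~\cite{FKeq}, and this relation was developed in Refs.~\cite{KW,BK}.
The passage to the affine picture rests, however, on a hypothesis: the Einstein equations, regarded as algebraic equations for the metric at given $P_{\mu\nu}$, must be solvable.

This hypothesis is not harmless.
The Eddington Lagrangian needs a nonzero cosmological constant $\Lambda$.
The Lagrangian of Ferraris and Kijowski for the electromagnetic field $F_{\mu\nu}$~\cite{FK1} needs a nonzero field.
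Pop{\l}awski showed that the sum of the two is inequivalent to the Einstein-Maxwell theory with $\Lambda$, and that it cannot describe electric fields with $2\kappa E^2>\Lambda$, where $\kappa$ is Einstein's gravitational constant~\cite{Pop1}.
For the observed $\Lambda$, the corresponding magnetic field is only of order $10^{-8}$~T.
He concluded that the affine Lagrangian cannot be additive, and that the affine formulation appears to be unphysical unless electromagnetism couples to $\Lambda$.
An exact, nonadditive Legendre transform of the Einstein-Maxwell Lagrangian with $\Lambda$ is known; it is derived, with credit to earlier work, in Ref.~\cite{Pop2}.
It depends on $P_{\mu\nu}$ and $F_{\mu\nu}$ alone, and we will see that any such Lagrangian breaks down at a field strength of the same order.
For a scalar field, the affine picture likewise fails where the potential vanishes~\cite{Kij,Sil}.

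Later work has mostly left this class of theories.
Ba\~{n}ados and Ferreira restored an independent metric and gave up the equivalence with general relativity~\cite{BF}.
Pop{\l}awski identified the metric with the contracted square of the torsion tensor and obtained the Einstein equations with $\Lambda\neq0$~\cite{Pop3}; that construction has no counterpart for a symmetric connection.
B\k{a}k studied Lagrangians that depend on the full curvature tensor and lead to extended theories of gravity~\cite{Bak}.
Cervantes-Cota and Liebscher argued that a viable affine theory with matter has to be nonlocal~\cite{CL}.
To our knowledge, no local Lagrangian of a symmetric connection and the electromagnetic potential has been found that describes Einstein-Maxwell fields of all strengths.

In this paper we construct such a Lagrangian and show what it must give up.
In Sec.~\ref{secField} we fix the class of theories.
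In Sec.~\ref{secInv} we extend the negative result of Ref.~\cite{Pop1} from one Lagrangian to all affine theories whose connection is a gauge-invariant function of the metric and the electromagnetic field.
Sections~\ref{secMA},~\ref{secAff} and~\ref{secStrong} contain the main result.
In Sec.~\ref{secMA} we shift the connection by a tensor cubic in the potential, which changes the metric Lagrangian only by a divergence.
In Sec.~\ref{secAff} we eliminate the metric and obtain a first-order affine Lagrangian of the type introduced by Kijowski.
In Sec.~\ref{secStrong} we prove that a gauge transformation brings solutions of any field strength, for any $\Lambda$, into the domain of this Lagrangian.
In Sec.~\ref{secTor} we absorb the potential into the connection, and in Sec.~\ref{secAdd} we give an additive Lagrangian of second order.
Section~\ref{secSum} summarizes the results and their limitations.

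\section{Field equations}
\label{secField}

We use the conventions of Ref.~\cite{Pop1}, with $c=1$ and the signature $(+,-,-,-)$.
All fields are smooth and all variations have compact support.
The Ricci tensor is
\begin{equation}
R_{\mu\nu}=\Gamma^{\,\,\rho}_{\mu\,\nu,\rho}-\Gamma^{\,\,\rho}_{\mu\,\rho,\nu}+\Gamma^{\,\,\sigma}_{\mu\,\nu}\Gamma^{\,\,\rho}_{\sigma\,\rho}-\Gamma^{\,\,\sigma}_{\mu\,\rho}\Gamma^{\,\,\rho}_{\sigma\,\nu},
\end{equation}
and $P_{\mu\nu}=R_{(\mu\nu)}$.
The connection is symmetric unless stated otherwise.
A semicolon denotes the covariant derivative of $\Gam$, and a colon that of the Christoffel connection $\Chr$.
A purely affine Lagrangian density $\mathfrak{L}$ defines the metric through
\begin{equation}
{\sf g}^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}=-2\kappa\frac{\partial\mathfrak{L}}{\partial P_{\mu\nu}},\qquad g=\det{\sf g}^{\mu\nu}.
\label{met}
\end{equation}

The metric theory to be reproduced has the Lagrangian density
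\begin{equation}
\mathfrak{L}_{\rm met}=-\frac{1}{2\kappa}\sqrt{-g}\,R(g)+\mathfrak{H}.
\label{Lmet}
\end{equation}
Our main case is the electromagnetic field $F_{\mu\nu}=A_{\nu,\mu}-A_{\mu,\nu}$ with the cosmological constant:
\begin{equation}
\mathfrak{H}=\mathfrak{H}_{\rm Max}+\mathfrak{H}_\Lambda=-\frac{1}{4}\sqrt{-g}\,F_{\mu\nu}F^{\mu\nu}-\frac{\Lambda}{\kappa}\sqrt{-g}.
\label{HMax}
\end{equation}
The gravitational equations are then
\begin{equation}
R_{\mu\nu}(g)=\kappa T_{\mu\nu}-\Lambda g_{\mu\nu},\qquad T_{\mu\nu}=\frac{1}{4}F_{\alpha\beta}F^{\alpha\beta}g_{\mu\nu}-F_{\mu\alpha}F_\nu{}^\alpha.
\label{Ein}
\end{equation}
In Secs.~\ref{secMA}--\ref{secStrong} we allow a more general $\mathfrak{H}$.
It may be any smooth scalar density built from the metric, $A_\mu$, other matter fields $\phi$, and the first derivatives of $A_\mu$ and $\phi$.
We require that it contain neither the connection nor derivatives of the metric, that it be defined for all Lorentzian metrics, and that it be invariant under $A_\mu\to A_\mu+\chi_{,\mu}$ with the accompanying transformation of $\phi$.
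The bosonic part of the Standard Model is of this kind, with $A_\mu$ the hypercharge potential.

For any metric and any symmetric connection we put $V^\rho{}_{\mu\nu}=\Gam-\Chr$.
The contracted Ricci tensor is then~\cite{Schr}
\begin{eqnarray}
& & g^{\mu\nu}P_{\mu\nu}=R(g)+Q(V)+\bigl(g^{\mu\nu}V^\rho{}_{\mu\nu}-g^{\rho\mu}V^\sigma{}_{\mu\sigma}\bigr)_{:\rho},
\label{split} \\
& & Q(V)=g^{\mu\nu}\bigl(V^\sigma{}_{\mu\nu}V^\rho{}_{\sigma\rho}-V^\sigma{}_{\mu\rho}V^\rho{}_{\sigma\nu}\bigr).
\end{eqnarray}
The quadratic form $Q$ has the derivative
\begin{equation}
\frac{\partial Q}{\partial V^\rho{}_{\mu\nu}}=g^{\mu\nu}V^\sigma{}_{\rho\sigma}+\delta^{(\mu}_\rho V^{\nu)}{}_{\alpha\beta}g^{\alpha\beta}-V^\mu{}_{\rho\alpha}g^{\nu\alpha}-V^\nu{}_{\rho\alpha}g^{\mu\alpha}.
\label{dQ}
\end{equation}
Suppose that this expression vanishes.
Contracting $\mu$ with $\rho$ gives $V^\nu{}_{\alpha\beta}g^{\alpha\beta}=0$, and contracting with $g_{\mu\nu}$ then gives $V^\sigma{}_{\rho\sigma}=0$.
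What remains is $V_{\mu\rho\nu}=-V_{\nu\rho\mu}$, which together with the symmetry in the last two indices implies $V=0$.
Thus $Q$ is nondegenerate.

\section{Gauge-invariant connections}
\label{secInv}

Let us first consider a Lagrangian that depends only on $P_{\mu\nu}$ and $F_{\mu\nu}$, so that its connection is the Christoffel connection of the metric~(\ref{met})~\cite{Kij}.
In an orthonormal frame in which the electric and magnetic vectors point along the $x$ axis, only $F_{01}=E$ and $F_{23}=-B$ are nonzero, and Eq.~(\ref{Ein}) reads~\cite{Pop1}
\begin{equation}
P_{\mu\nu}={\rm diag}(k-\Lambda,\ \Lambda-k,\ k+\Lambda,\ k+\Lambda),\qquad k=\frac{\kappa}{2}(E^2+B^2).
\label{diag}
\end{equation}
If $k=|\Lambda|$, this tensor vanishes on the $01$ plane or on the $23$ plane.
Consider the linear map that stretches one axis of that plane by a factor $\theta\neq1$ and the other by $1/\theta$.
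It preserves $P_{\mu\nu}$, $F_{\mu\nu}$ and the volume element, so by covariance it would preserve the density~(\ref{met}).
It does not preserve $g_{\mu\nu}$.
Hence no differentiable Lagrangian $\mathfrak{L}(P,F)$ reproduces Eq.~(\ref{Ein}) at a point where $k=|\Lambda|$.
A Coulomb field that falls from above this value to below it passes through such points.

One might hope to recover the metric from other parts of the curvature, from higher derivatives, or from a connection other than the Christoffel one.
To cover all these possibilities, we call a {\em gauge-invariant affine description} of a family of solutions a pair of rules.
The first assigns to each solution $(g,F)$ a connection, which may have torsion.
The second assigns to this connection and $F_{\mu\nu}$ the original metric.
We require only that both rules commute with diffeomorphisms.
They need not be local or continuous, and we assume nothing about a Lagrangian.

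Equation~(\ref{diag}) with constant $E$ and $B$ is solved by a product of two surfaces of constant curvature, with $F_{\mu\nu}$ a constant combination of their area forms.
This field is covariantly constant and so satisfies the Maxwell equations.
For $k=|\Lambda|$, one factor is flat.
For $\Lambda>0$ the solution is the product of the Minkowski plane and a sphere of radius $(2\Lambda)^{-1/2}$, and for $\Lambda<0$ it is the product of two-dimensional anti-de Sitter space and the Euclidean plane.
These are the Pleba\'{n}ski-Hacyan spacetimes~\cite{PH}.
For $\Lambda=0$ the solution is Minkowski spacetime.

At each point of such a spacetime, the boosts of the first factor and the rotations of the second preserve both $g_{\mu\nu}$ and $F_{\mu\nu}$.
They therefore preserve the connection given by the first rule, and hence the third-rank tensor $\Gam-\Chr$.
In a complex null frame adapted to the two factors, each index contributes $\pm1$ either to the boost weight or to the spin weight of a component.
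With three indices the two weights cannot both vanish.
Consequently $\Gam=\Chr$, whatever the rule is.

Now apply the stretching map above to Cartesian coordinates of the flat factor.
This diffeomorphism preserves the Christoffel connection and $F_{\mu\nu}$, so it preserves any metric given by the second rule.
It is not an isometry, which is a contradiction.\footnote{That a connection with reducible holonomy does not fix the metric is classical; see Ref.~\cite{Hall}. What matters here is that neither the electromagnetic field nor a redefinition of the connection removes the ambiguity.}
We have proved the following statement.

{\em For every $\Lambda$, a family of Einstein-Maxwell solutions that contains the product solution with $k=|\Lambda|$ has no gauge-invariant affine description.}

If the only variables are a connection and $A_\mu$, a complete affine formulation must therefore let the connection depend on more than $g_{\mu\nu}$ and $F_{\mu\nu}$.
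The only further data in the Einstein-Maxwell theory are contained in the gauge of the potential.

\section{Metric-affine Lagrangian}
\label{secMA}

We introduce the symmetric tensor
\begin{equation}
D_{\mu\nu}=A_{(\mu;\nu)}=A_{(\mu,\nu)}-\Gam A_\rho,
\end{equation}
which does not involve a metric, and the scalar $X=g^{\mu\nu}A_\mu A_\nu$.
We fix a constant $m>0$, such that $mX^{3/2}$ is an inverse length; its value will have no physical significance.
Let us consider the metric-affine Lagrangian density $-\Psi/(2\kappa)$, where
\begin{eqnarray}
& & \Psi={\sf g}^{\mu\nu}P_{\mu\nu}+\Phi-2\kappa\mathfrak{H},
\label{Psi} \\
& & \Phi=\sqrt{-g}\,\Bigl[m\bigl(Xg^{\mu\nu}+2A^\mu A^\nu\bigr)D_{\mu\nu}+\frac{3}{2}m^2X^3\Bigr].
\label{Phi}
\end{eqnarray}
It contains no derivatives of the metric.

With $J^{\mu\nu}=m(Xg^{\mu\nu}+2A^\mu A^\nu)$ we have
\begin{equation}
J^{\mu\nu}D_{\mu\nu}=m(XA^\mu)_{:\mu}-J^{\mu\nu}A_\rho V^\rho{}_{\mu\nu}.
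\label{JD}
\end{equation}
To complete the square in $V$, we define
\begin{equation}
U^\rho{}_{\mu\nu}=\frac{m}{2}X\bigl(\delta^\rho_\mu A_\nu+\delta^\rho_\nu A_\mu+g_{\mu\nu}A^\rho\bigr)-mA^\rho A_\mu A_\nu.
\label{U}
\end{equation}
The tensor $U_{\rho\mu\nu}$ is totally symmetric and satisfies
\begin{equation}
U^\sigma{}_{\rho\sigma}=2mXA_\rho,\qquad A_\rho U^\rho{}_{\mu\nu}=\frac{m}{2}X^2g_{\mu\nu}.
\label{Utr}
\end{equation}
At $V=U$, the expression~(\ref{dQ}) becomes
\begin{equation}
2mXg^{\mu\nu}A_\rho+2mX\delta^{(\mu}_\rho A^{\nu)}-2U^{\mu\nu}{}_\rho=J^{\mu\nu}A_\rho.
\end{equation}
Equation~(\ref{Utr}) also gives $J^{\mu\nu}A_\rho U^\rho{}_{\mu\nu}=3m^2X^3$.
Since $Q$ is a quadratic form, it follows that
\begin{equation}
Q(V)-J^{\mu\nu}A_\rho V^\rho{}_{\mu\nu}+\frac{3}{2}m^2X^3=Q(V-U).
\label{square}
\end{equation}
Combining Eqs.~(\ref{split}), (\ref{JD}) and~(\ref{square}), we obtain the identity
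\begin{equation}
-\frac{\Psi}{2\kappa}=\mathfrak{L}_{\rm met}-\frac{1}{2\kappa}\sqrt{-g}\,Q(Y)+\mbox{divergence},\qquad Y^\rho{}_{\mu\nu}=\Gam-\Chr-U^\rho{}_{\mu\nu}.
\label{ident}
\end{equation}

We may use $(g,Y,A,\phi)$ as the variables instead of $(g,\Gamma,A,\phi)$, since this substitution and its inverse are both local.
The variation of $Y$ gives $Y=0$, because $Q$ is nondegenerate.
The term $Q(Y)$ then contributes nothing to the other equations.
Therefore the field equations of $\Psi$ are exactly those of $\mathfrak{L}_{\rm met}$, together with
\begin{equation}
\Gam=\Chr+U^\rho{}_{\mu\nu}.
\label{conn}
\end{equation}
A gauge transformation of a solution leaves the metric unchanged but changes the connection, as Sec.~\ref{secInv} requires.

The purpose of $\Phi$ can be seen in classical mechanics, where ${\sf g}^{\mu\nu}$ corresponds to the momentum $p$ and the connection to the coordinate $q$~\cite{Kij}.
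The momentum cannot be eliminated from $p\dot{q}-q^2/2$, just as the metric cannot be eliminated in vacuum.
The shift $q'=q+p$ turns this function, up to a total derivative, into $p\dot{q}'-(q'-p)^2/2$.
Now $p$ can be eliminated, with the result $\dot{q}'^2/2+q'\dot{q}'$.
Equation~(\ref{conn}) is a covariant shift of this kind.\footnote{The idea that a singular Legendre transformation in field theory can be regularized by passing to an equivalent variational problem is due to Dedecker~\cite{Ded} and to Krupkov\'{a} and Smetanov\'{a}~\cite{KS}, who applied it to the Hamiltonian formalism.}

\section{Purely affine Lagrangian}
\label{secAff}

We now eliminate the metric by solving the algebraic equation
\begin{equation}
\frac{\partial\Psi}{\partial{\sf g}^{\mu\nu}}=0.
\label{stat}
\end{equation}
For the Lagrangian~(\ref{HMax}), using $\partial\sqrt{-g}/\partial{\sf g}^{\mu\nu}=g_{\mu\nu}/2$ and writing $D=g^{\mu\nu}D_{\mu\nu}$, we find that it reads
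\begin{eqnarray}
& & P_{\mu\nu}+m\Bigl[XD_{\mu\nu}+DA_\mu A_\nu+4A_{(\mu}D_{\nu)\rho}A^\rho-\frac{1}{2}\bigl(XD+2D_{\rho\sigma}A^\rho A^\sigma\bigr)g_{\mu\nu}\Bigr] \nonumber \\
& & \qquad+\frac{3}{2}m^2X^2\bigl(3A_\mu A_\nu-Xg_{\mu\nu}\bigr)=\kappa T_{\mu\nu}-\Lambda g_{\mu\nu}.
\label{statMax}
\end{eqnarray}
To obtain a single-valued Lagrangian, we need a covariantly defined set of metrics in which Eq.~(\ref{stat}) has at most one solution.
The analysis takes place at one spacetime point, with $A_\mu$, $D_{\mu\nu}$ and the other matter variables held fixed.

We assume that $-D_{\mu\nu}$ has the signature $(+,-,-,-)$ and that
\begin{equation}
d=-(D^{-1})^{\mu\nu}A_\mu A_\nu>0.
\label{dom1}
\end{equation}
There is then a unique reference metric $\bar{g}_{\mu\nu}$ such that
\begin{equation}
D_{\mu\nu}=-\frac{m}{2}\bar{X}^2\bar{g}_{\mu\nu},\qquad\bar{X}=\bar{g}^{\mu\nu}A_\mu A_\nu,
\label{ref}
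\end{equation}
namely $\bar{g}_{\mu\nu}=-(m/2)d^2D_{\mu\nu}$, with $\bar{X}=2/(md)$.
We choose a $\bar{g}$-orthonormal frame in which $A_\mu=\bar{X}^{1/2}\delta^0_\mu$.
It is unique up to an orthogonal transformation of the spatial axes.
In this frame we write
\begin{equation}
{\sf g}^{00}=x=1+u+2v,\qquad{\sf g}^{0i}=p_i,\qquad{\sf g}^{ij}=-y\delta_{ij}-q_{ij},\qquad y=1+v,
\label{param}
\end{equation}
where $q_{ij}$ is symmetric and traceless.
The ten numbers $\xi=(u,v,p,q)$ are affine coordinates for ${\sf g}^{\mu\nu}$, and $\xi=0$ corresponds to $\bar{g}_{\mu\nu}$.
Both $u$ and the norm $|\xi|^2=u^2+v^2+p^2+{\rm tr}\,q^2$ are independent of the choice of the frame.
For $|\xi|\leq1/4$ we have $x>0$ and the matrix $y+q$ is positive definite, so the metric is Lorentzian.

Substituting Eqs.~(\ref{ref}) and~(\ref{param}) into Eq.~(\ref{Phi}) gives $\Phi=\Omega f(\xi)$, where $\Omega=m^2\bar{X}^3$ and
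\begin{equation}
f=\frac{3x^3}{2s^2}-\frac{3x^2+3xy-2p^2}{2s},\qquad s^2=-g=\det(y+q)\,\bigl[x+p\cdot(y+q)^{-1}p\bigr].
\label{f}
\end{equation}
The function $f$ contains no parameters.
Up to terms at least cubic in $(p,q)$, we have $s^2=xy^3[1+p^2/(xy)-{\rm tr}\,q^2/(2y^2)]$ and
\begin{eqnarray}
& & f=\frac{3}{2}\Bigl(\frac{x^2}{y^3}-\frac{x^{3/2}}{y^{3/2}}-\frac{x^{1/2}}{y^{1/2}}\Bigr)+\frac{p^2}{\sqrt{xy^3}}+\Theta\Bigl(\frac{{\rm tr}\,q^2}{2y^2}-\frac{p^2}{xy}\Bigr), \\
& & \Theta=\frac{3x^2}{2y^3}-\frac{3}{4}\Bigl(\frac{x^{3/2}}{y^{3/2}}+\frac{x^{1/2}}{y^{1/2}}\Bigr)=\frac{3}{2}u+O(|\xi|^2).
\end{eqnarray}
At $x=y=1$, the first term of $f$ has the derivatives $f_x=0$, $f_y=-3/2$, $f_{xx}=9/4$, $f_{xy}=-21/4$ and $f_{yy}=45/4$.
There are no Taylor terms of the type $pqq$, because $f$ is even in $p$.
There are none of the type $qqq$ either: for $u=v=p=0$ we have $f=3/(2s^2)-3/s$, which is stationary at $s=1$, while $s-1$ is of second order in $q$.
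Consequently,
\begin{equation}
f=-\frac{3}{2}-\frac{3}{2}v+\frac{9}{8}u^2-\frac{3}{4}uv-\frac{3}{8}v^2+p^2+\frac{3}{4}u\,{\rm tr}\,q^2+f_3+O(|\xi|^4),
\label{Taylor}
\end{equation}
where $f_3$ is a cubic form that is at most linear in $q$.
The Hessian of $f$ is thus degenerate at $\xi=0$ in the five directions $q$, and a positive $u$ removes this degeneracy.

We include the matter by defining
\begin{equation}
\psi(\xi)=f(\xi)-\frac{2\kappa}{\Omega}\mathfrak{H}(\xi),\qquad w=\frac{2\kappa}{\Omega}\max_{|\xi|\leq1/4}\|\mathfrak{H}''(\xi)\|,
\label{w}
\end{equation}
where the primes denote derivatives with respect to $\xi$, the norm is the operator norm, and $\mathfrak{H}$ is evaluated in the chosen frame.
The number $w$ is a continuous function of the fixed variables and does not depend on the choice of the frame.
Equation~(\ref{stat}) takes the form
\begin{equation}
P_{\mu\nu}=-\Omega\frac{\partial\psi}{\partial{\sf g}^{\mu\nu}}.
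\label{grad}
\end{equation}

Let $\zeta_1$ be a variation of $(u,p)$, $\zeta_2$ a variation of $q$, and $\zeta_-$ a variation of $v$.
By Eq.~(\ref{Taylor}), there is a numerical constant $C\geq1$, determined by $f$ alone, such that for $|\xi|\leq1/4$
\begin{eqnarray}
& & \psi''(\zeta_1,\zeta_1)\geq(2-C|\xi|-w)|\zeta_1|^2,\qquad|\psi''(\zeta_1,\zeta_2)|\leq(C|\xi|+w)|\zeta_1||\zeta_2|, \nonumber \\
& & \psi''(\zeta_2,\zeta_2)\geq\Bigl(\frac{3}{2}u-C|\xi|^2-w\Bigr)|\zeta_2|^2,\qquad\psi''(\zeta_-,\zeta_-)\leq\Bigl(-\frac{3}{4}+C|\xi|+w\Bigr)|\zeta_-|^2.
\label{est}
\end{eqnarray}
We fix $C$ once and for all, put $K=4C^2$, and define the set $\mathcal{B}$ by
\begin{equation}
K(|\xi|^2+w)<u.
\label{ball}
\end{equation}
This set is an open ball, possibly empty, and so it is convex.
In $\mathcal{B}$ we have $|\xi|<1/K\leq1/4$ and $w<1/K^2$, so that $C|\xi|+w<1/2$.
We also have
\begin{equation}
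C|\xi|^2+w+(C|\xi|+w)^2\leq3C^2(|\xi|^2+w)<u.
\end{equation}
With $\zeta_+=\zeta_1+\zeta_2$ and $2(C|\xi|+w)|\zeta_1||\zeta_2|\leq|\zeta_1|^2+(C|\xi|+w)^2|\zeta_2|^2$, the estimates~(\ref{est}) give, everywhere in $\mathcal{B}$,
\begin{equation}
\psi''(\zeta_+,\zeta_+)\geq\frac{1}{2}|\zeta_1|^2+\frac{u}{2}|\zeta_2|^2,\qquad\psi''(\zeta_-,\zeta_-)\leq-\frac{1}{4}|\zeta_-|^2.
\end{equation}
Thus $\psi$ is strictly convex in nine directions and strictly concave in the tenth.

We now use the standard monotonicity argument for saddle functions~\cite{Roc}.
For any $\zeta=\zeta_++\zeta_-\neq0$,
\begin{equation}
\psi''(\zeta,\zeta_+-\zeta_-)=\psi''(\zeta_+,\zeta_+)-\psi''(\zeta_-,\zeta_-)>0.
\label{mono}
\end{equation}
Hence $\psi''$ is nondegenerate in $\mathcal{B}$.
If $\xi$ and $\xi+\zeta$ both lie in $\mathcal{B}$, integrating Eq.~(\ref{mono}) along the segment between them shows that $\psi'(\xi+\zeta)\neq\psi'(\xi)$.
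Therefore Eq.~(\ref{grad}) has at most one solution in $\mathcal{B}$.

Let $\mathcal{D}$ be the set of values of $P_{\mu\nu}$, $A_\mu$, $D_{\mu\nu}$ and the other matter variables for which $\bar{g}_{\mu\nu}$ is defined and this solution exists.
We denote the solution by ${\sf G}^{\mu\nu}$.
The condition~(\ref{ball}) is open and $\psi''$ is nondegenerate, so by the implicit function theorem $\mathcal{D}$ is open and ${\sf G}^{\mu\nu}$ is smooth on it.
By uniqueness, ${\sf G}^{\mu\nu}$ is a covariant function of its arguments.
Our purely affine Lagrangian density is
\begin{equation}
\mathfrak{L}=-\frac{1}{2\kappa}\Psi\Big|_{{\sf g}={\sf G}}.
\label{Laff}
\end{equation}
For the Einstein-Maxwell theory it is a real-analytic branch of an algebraic function of $P_{\mu\nu}$, $A_\mu$ and $A_{\mu;\nu}$ alone.
It is of first order, and it contains the derivatives of the connection only through $P_{\mu\nu}$.
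Because of Eq.~(\ref{stat}), we have $-2\kappa\,\partial\mathfrak{L}/\partial P_{\mu\nu}={\sf G}^{\mu\nu}$.
The eliminated metric is thus the one defined by Eq.~(\ref{met}).

For the same reason, the variation of ${\sf G}^{\mu\nu}$ does not contribute to the variation of the action.
Fields $(\Gamma,A,\phi)$ with values in $\mathcal{D}$ therefore solve the field equations of $\mathfrak{L}$ if and only if $({\sf G},\Gamma,A,\phi)$ solves those of $\Psi$.
By Sec.~\ref{secMA}, this means that $({\sf G},A,\phi)$ solves the metric equations and that Eq.~(\ref{conn}) holds.

Conversely, let $(g,A,\phi)$ solve the metric equations and define the connection by Eq.~(\ref{conn}).
We call this solution {\em admissible} if at each point $\bar{g}_{\mu\nu}$ is defined and ${\sf g}^{\mu\nu}$ lies in $\mathcal{B}$.
All the field equations of $\Psi$ hold, including Eq.~(\ref{stat}).
For an admissible solution the fields thus take values in $\mathcal{D}$, and ${\sf G}^{\mu\nu}={\sf g}^{\mu\nu}$ by uniqueness.
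We have proved the first half of the main result.

{\em Equations~(\ref{met}) and~(\ref{conn}) give a one-to-one correspondence between the solutions of the purely affine theory~(\ref{Laff}) and the admissible solutions of the metric theory~(\ref{Lmet}).}

\section{Fields of arbitrary strength}
\label{secStrong}

It remains to show that admissibility restricts the gauge and not the field strength.
For the connection~(\ref{conn}) and a timelike potential, Eq.~(\ref{Utr}) gives
\begin{equation}
D_{\mu\nu}=-\frac{m}{2}X^2(g_{\mu\nu}-Z_{\mu\nu}),\qquad Z_{\mu\nu}=\frac{2A_{(\mu:\nu)}}{mX^2}.
\label{Z}
\end{equation}
We take components in a $g$-orthonormal frame in which $A_\mu=X^{1/2}\delta^0_\mu$, and denote their Euclidean norm by $|Z|$.
For small $|Z|$ the reference metric exists, and $\bar{X}^2\bar{g}_{\mu\nu}=X^2(g_{\mu\nu}-Z_{\mu\nu})$.
The ratio $\bar{X}/X$, the metric $\bar{g}_{\mu\nu}$ and the coordinates $\xi$ of ${\sf g}^{\mu\nu}$ are then smooth functions of $Z_{\mu\nu}$ alone, and $\xi=0$ at $Z=0$.
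To first order,
\begin{equation}
\bar{X}=X(1-Z_{00}),\qquad\bar{g}_{\mu\nu}=g_{\mu\nu}+2Z_{00}g_{\mu\nu}-Z_{\mu\nu}.
\end{equation}
The trace of $\bar{g}_{\mu\nu}-g_{\mu\nu}$ is $\gamma=7Z_{00}+Z_{ii}$, with a sum over $i$.
To the same order, Eq.~(\ref{param}) gives
\begin{equation}
x=\frac{X\sqrt{-g}}{\bar{X}\sqrt{-\bar{g}}}=1+Z_{00}-\frac{\gamma}{2},\qquad x+3y=\frac{{\sf g}^{\mu\nu}\bar{g}_{\mu\nu}}{\sqrt{-\bar{g}}}=4-\gamma.
\end{equation}
Since $u=x-2y+1$, we obtain
\begin{equation}
u=\frac{1}{2}Z_{00}-\frac{1}{6}Z_{ii}+O(|Z|^2),\qquad|\xi|=O(|Z|).
\label{uZ}
\end{equation}

Now let $(g,A',\phi)$ be any solution of the metric theory, in any gauge.
Let $N$ be a closed subset of the spacetime and $t$ a smooth function with timelike gradient on $N$.
We assume that $t\geq0$ on $N$ and that the sets $N_T=N\cap\{t\leq T\}$ are compact.
We apply the gauge transformation
\begin{equation}
A_\mu=A'_\mu+a(t)\,t_{,\mu},\qquad a>0,\qquad\lambda=\frac{\dot{a}}{a}>0,
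\label{gauge}
\end{equation}
where the dot denotes $d/dt$.
It gives
\begin{equation}
A_{(\mu:\nu)}=a\lambda\,t_{,\mu}t_{,\nu}+a\,t_{:\mu\nu}+A'_{(\mu:\nu)}.
\end{equation}

Consider a point of $N_T$ at which $a$ and $\lambda$ are large.
In the following estimates the constants depend on $T$ and on the given solution, but not on the function $a$.
The length $n=(g^{\mu\nu}t_{,\mu}t_{,\nu})^{1/2}$ lies between two positive constants on $N_T$.
The potential is timelike, with $X=n^2a^2[1+O(1/a)]$, and its direction differs from that of $t_{,\mu}$ by $O(1/a)$.
Therefore
\begin{equation}
Z_{\mu\nu}=z\Bigl[\delta^0_\mu\delta^0_\nu+O\Bigl(\frac{1}{a}+\frac{1}{\lambda}\Bigr)\Bigr],\qquad z=\frac{2\lambda}{mn^2a^3}.
\end{equation}
If $z$ is also small, the frames adapted to $\bar{g}_{\mu\nu}$ and $A_\mu$ stay in a compact set of frames over $N_T$.
Since $\mathfrak{H}$ is gauge-invariant, the maximum in Eq.~(\ref{w}) is then bounded independently of $a$, while $\Omega$ is of order $a^6$.
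Thus $w=O(a^{-6})$, and Eq.~(\ref{uZ}) yields
\begin{equation}
\frac{u}{z}=\frac{1}{2}+O\Bigl(\frac{1}{a}+\frac{1}{\lambda}+z\Bigr),\qquad\frac{K(|\xi|^2+w)}{z}=O\Bigl(z+\frac{1}{\lambda a^3}\Bigr).
\end{equation}
It follows that there is a number $\varepsilon(T)\in(0,1)$ such that the condition~(\ref{ball}) holds at every point of $N_T$ at which
\begin{equation}
\frac{1}{a}<\varepsilon(T),\qquad\frac{1}{\lambda}<\varepsilon(T),\qquad\frac{\lambda}{a^3}<\varepsilon(T).
\label{three}
\end{equation}
We may take $\varepsilon$ to be nonincreasing in $T$.

For a compact $N$, these conditions are met by $a=a_0e^{\lambda t}$, if we choose first $\lambda$ and then $a_0$ large enough.
In general, $1/\varepsilon$ is bounded on bounded intervals, so there is a smooth convex function $b(t)$ with $\dot{b}>3/\varepsilon(t)$ and $e^{-b}<\varepsilon(t)^3$ for $t\geq0$.
We define $a$ by
\begin{equation}
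a^{-3}=\int_t^\infty e^{-b(t')}dt'.
\end{equation}
Convexity gives $a^{-3}\leq e^{-b}/\dot{b}$, and differentiation gives $3\lambda=a^3e^{-b}$.
Hence $a^{-3}<\varepsilon(t)^3$, $\lambda\geq\dot{b}/3>1/\varepsilon(t)$ and $\lambda/a^3=e^{-b}/3<\varepsilon(t)$.
These are the conditions~(\ref{three}) with $T=t$.
Since admissibility is an open condition, we have proved the second half of the main result.

{\em Every solution of the metric theory is gauge-equivalent to one that is admissible in a neighborhood of $N$.
It is therefore described there by the single purely affine Lagrangian~(\ref{Laff}), whatever the value of $\Lambda$ and the strength of the fields.}

A stably causal spacetime has a smooth function with timelike gradient~\cite{BS}, so $N$ can be any of its compact subsets.
In a globally hyperbolic spacetime with compact Cauchy surfaces, $N$ can be the entire future of such a surface.
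In any spacetime, $N$ can be a small neighborhood of any point.
In particular, the Lagrangian~(\ref{Laff}) is regular across the surfaces $k=|\Lambda|$, at zeros of the field, for null fields, and on compact regions of the Pleba\'{n}ski-Hacyan spacetimes.

As an illustration, let us take Minkowski spacetime with $\Lambda=0$ and the pure gauge potential $A_\mu=a(t)\delta^0_\mu$.
With $h=ma^3/2$, the nonzero components of the connection~(\ref{conn}) are
\begin{equation}
\Gamma^{\,\,0}_{0\,0}=h,\qquad\Gamma^{\,\,0}_{i\,j}=-h\delta_{ij},\qquad\Gamma^{\,\,i}_{0\,j}=\Gamma^{\,\,i}_{j\,0}=h\delta_{ij}.
\end{equation}
They give
\begin{equation}
P_{00}=-3\dot{h},\qquad P_{ij}=-(\dot{h}+2h^2)\delta_{ij},\qquad D_{00}=\dot{a}-ha,\qquad D_{ij}=ha\,\delta_{ij},
\end{equation}
and substitution confirms that the flat metric solves Eq.~(\ref{statMax}).
Here $w=0$ and $Z_{\mu\nu}=z\delta^0_\mu\delta^0_\nu$ with $z=2\dot{a}/(ma^4)$, so the solution is admissible whenever $z$ is positive and small.
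The choice $a^{-3}=a_0^{-3}[2-\tanh(t/t_0)]$, with $t_0>0$ and large $a_0$, covers all of Minkowski spacetime.

We may also take $\mathfrak{H}=0$.
The potential then drops out of Eq.~(\ref{ident}) when $Y$ is used as the variable, and $\mathfrak{L}$ gives the vacuum equations $R_{\mu\nu}(g)=0$.
As noted in Ref.~\cite{Pop1}, this is impossible for a Lagrangian of the Ricci tensor alone.

\section{Electromagnetic potential as the torsion vector}
\label{secTor}

Ferraris and Kijowski unified gravitation and electromagnetism, for $\Lambda=0$, by using a nonsymmetric connection as the only field~\cite{FK2}.
The corresponding problem with the cosmological constant was proposed for further study in Ref.~\cite{Pop1}.
The Lagrangian~(\ref{Laff}) gives one solution of it.

Let $\tilde{\Gamma}^{\,\,\rho}_{\mu\,\nu}$ be a general connection with the torsion $S^\rho{}_{\mu\nu}=\tilde{\Gamma}^{\,\,\,\rho}_{[\mu\,\nu]}$ and the torsion vector $S_\mu=S^\nu{}_{\mu\nu}$.
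Following Schr\"{o}dinger~\cite{Schr}, we decompose it uniquely as
\begin{equation}
\tilde{\Gamma}^{\,\,\rho}_{\mu\,\nu}=\Gam+\hat{S}^\rho{}_{\mu\nu}-\frac{2}{3}\delta^\rho_\mu S_\nu,
\end{equation}
where $\Gam$ is symmetric and $\hat{S}^\rho{}_{\mu\nu}$ is antisymmetric and traceless.
The last term changes only the antisymmetric part of the Ricci tensor, so that
\begin{equation}
P_{\mu\nu}(\tilde{\Gamma})=P_{\mu\nu}(\Gamma)+\hat{S}^\sigma{}_{\mu\rho}\hat{S}^\rho{}_{\nu\sigma}.
\end{equation}
In the Lagrangian~(\ref{Laff}) for the Einstein-Maxwell theory we replace $P_{\mu\nu}(\Gamma)$ by $P_{\mu\nu}(\tilde{\Gamma})$ and set $A_\mu=eS_\mu$, with a constant $e\neq0$.
The result is a first-order Lagrangian of $\tilde{\Gamma}$ alone.

The only change in $\Psi$ is the additional term $\sqrt{-g}\,\hat{S}^{\sigma\mu\rho}\hat{S}_{\rho\mu\sigma}$.
This quadratic form equals $-\hat{S}^{\sigma\mu\rho}\hat{S}_{\sigma\mu\rho}$ on the totally antisymmetric part of $\hat{S}$.
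On the remaining part, whose cyclic sum vanishes, it equals $\frac{1}{2}\hat{S}^{\sigma\mu\rho}\hat{S}_{\sigma\mu\rho}$, and there are no cross terms.
The form is thus nondegenerate, and the field equations give $\hat{S}=0$.
The other equations are unchanged.
{\em Consequently, both halves of the main result hold for a theory whose only field is a general affine connection.}

\section{Additive Lagrangian}
\label{secAdd}

The Lagrangian~(\ref{Laff}) is not constructed as a sum of separate affine terms.
We now show that such a sum exists if second derivatives of the potential are allowed.
As in Ref.~\cite{Pop3}, we build the metric algebraically from the connection, but we use the potential instead of the torsion.
For a symmetric connection and a constant $\ell\neq0$, we replace Eq.~(\ref{met}) by the definition
\begin{equation}
g_{\mu\nu}=\ell D_{\mu\nu}=\ell A_{(\mu;\nu)}.
\label{gD}
\end{equation}
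We consider configurations for which this tensor is Lorentzian and $X>0$.
The tensors
\begin{equation}
V^\rho{}_{\mu\nu}=-\frac{1}{2}g^{\rho\sigma}(g_{\sigma\nu;\mu}+g_{\sigma\mu;\nu}-g_{\mu\nu;\sigma}),\qquad W^\rho{}_{\mu\nu}=V^\rho{}_{\mu\nu}-\frac{A^\rho A_\sigma}{X}V^\sigma{}_{\mu\nu}
\end{equation}
are then explicit functions of the connection, the potential and their derivatives, and $V^\rho{}_{\mu\nu}=\Gam-\Chr$ as before.
Let us take
\begin{eqnarray}
\mathfrak{L}_{\rm sum} & = & -\frac{1}{2\kappa}\sqrt{-g}\,\bigl[g^{\mu\nu}P_{\mu\nu}-Q(V)+W_{\rho\mu\nu}W^{\rho\mu\nu}\bigr] \nonumber \\
& & -\frac{1}{4}\sqrt{-\det D_{\mu\nu}}\,F_{\alpha\beta}F_{\rho\sigma}(D^{-1})^{\alpha\rho}(D^{-1})^{\beta\sigma}-\frac{\Lambda\ell^2}{\kappa}\sqrt{-\det D_{\mu\nu}}.
\label{Lsum}
\end{eqnarray}
The last two terms have the form of the Ferraris-Kijowski and Eddington Lagrangians, with $D_{\mu\nu}$ in place of $P_{\mu\nu}$.
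By Eq.~(\ref{split}),
\begin{equation}
\mathfrak{L}_{\rm sum}=-\frac{1}{2\kappa}\sqrt{-g}\,\bigl[R(g)+W_{\rho\mu\nu}W^{\rho\mu\nu}\bigr]+\mathfrak{H}_{\rm Max}+\mathfrak{H}_\Lambda+\mbox{divergence}.
\label{Lsum2}
\end{equation}

Equation~(\ref{gD}) is equivalent to $A_\rho V^\rho{}_{\mu\nu}=A_{(\mu:\nu)}-g_{\mu\nu}/\ell$.
Therefore
\begin{equation}
\Gam=\Chr+W^\rho{}_{\mu\nu}+\frac{A^\rho}{X}\Bigl(A_{(\mu:\nu)}-\frac{g_{\mu\nu}}{\ell}\Bigr).
\label{inv}
\end{equation}
Conversely, for any Lorentzian metric, any timelike $A_\mu$ and any $W^\rho{}_{\mu\nu}=W^\rho{}_{\nu\mu}$ with $A_\rho W^\rho{}_{\mu\nu}=0$, the connection~(\ref{inv}) satisfies Eq.~(\ref{gD}).
The substitution $(\Gamma,A)\leftrightarrow(g,W,A)$ is thus one-to-one and local in both directions.
It trades the forty components of the connection for the ten of the metric and the thirty of $W$.
Since $A_\mu$ is timelike, the form $W_{\rho\mu\nu}W^{\rho\mu\nu}$ is nondegenerate on tensors with $A_\rho W^\rho{}_{\mu\nu}=0$.
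The variation of $W$ in Eq.~(\ref{Lsum2}) gives $W=0$, and the remaining equations are the Einstein-Maxwell equations with the cosmological constant.

The only condition on a solution is that its potential be timelike.
Bernard and Suhr proved that, for a globally hyperbolic spacetime and any Riemannian metric on it, there is a smooth function $\tau$ with $\tau_{,\mu}v^\mu\geq\|v\|$ for all future-directed causal vectors $v^\mu$, where $\|v\|$ is the Riemannian norm (Theorem~3 of Ref.~\cite{BS} and the remark that follows it).
Given a potential $A'_\mu$, we choose the Riemannian metric so that $|A'_\mu v^\mu|<\|v\|$ for all $v^\mu\neq0$.
Then $A_\mu=A'_\mu+\tau_{,\mu}$ is positive on all future-directed causal vectors, and so it is timelike.

{\em The additive Lagrangian~(\ref{Lsum}) gives exactly the Einstein-Maxwell equations for every $\Lambda$.
It describes, on the whole spacetime, every globally hyperbolic solution that has a global potential.}

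\section{Summary}
\label{secSum}

The failure of the sum of the Eddington and Ferraris-Kijowski Lagrangians, found in Ref.~\cite{Pop1}, has a counterpart in every affine theory with a gauge-invariant connection.
At the field strength $k=|\Lambda|$ there is a solution whose connection and electromagnetic field have more symmetry than its metric.
Neither torsion nor higher derivatives can then recover the metric.

The main result of this paper is that the purely affine formulation itself has no such limit.
The first-order Lagrangian~(\ref{Laff}) uses only a symmetric connection and the usual matter fields, and it defines the metric as the momentum conjugate to the Ricci tensor.
All of its solutions solve the Einstein-Maxwell equations, and in a suitable gauge it describes fields of any strength for any cosmological constant.
The same holds with Yang-Mills and Higgs fields.
No physical coupling between electromagnetism and $\Lambda$ is needed.
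The price is that the connection is not the Christoffel connection and changes under gauge transformations.

Some limitations remain.
The first-order Lagrangian is defined by the unique solution of an algebraic equation, and we have not found a closed form for it.
We have shown that it covers compact regions and the future of a compact Cauchy surface, but not that one gauge always covers an entire spacetime.
The additive Lagrangian~(\ref{Lsum}) is explicit and does cover entire globally hyperbolic spacetimes.
However, it contains second derivatives of the potential and derivatives of the connection outside the curvature, and its gravitational term involves the potential.
Both constructions need a potential on the region considered, so in the presence of magnetic charge they apply on regions where $F_{\mu\nu}$ is exact.
We have not treated spinor fields.

\begin{thebibliography}{99}
\bibitem{Edd} A. S. Eddington, {\em The Mathematical Theory of Relativity} (Cambridge University Press, 1924).
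\bibitem{Schr} E. Schr\"{o}dinger, {\em Space-Time Structure} (Cambridge University Press, 1950).
\bibitem{Kij} J. Kijowski, Gen. Relativ. Gravit. {\bf 9}, 857 (1978).
\bibitem{FKeq} M. Ferraris and J. Kijowski, Gen. Relativ. Gravit. {\bf 14}, 165 (1982).
\bibitem{KW} J. Kijowski and R. Werpachowski, Rep. Math. Phys. {\bf 59}, 1 (2007), arXiv:gr-qc/0406088.
\bibitem{BK} B. B\k{a}k and J. Kijowski, {\em How the non-metricity of the connection arises naturally in the classical theory of gravity}, arXiv:2209.05936.
\bibitem{FK1} M. Ferraris and J. Kijowski, Lett. Math. Phys. {\bf 5}, 127 (1981).
\bibitem{Pop1} N. J. Pop{\l}awski, Int. J. Mod. Phys. D {\bf 18}, 809 (2009), arXiv:gr-qc/0612193.
\bibitem{Pop2} N. J. Pop{\l}awski, Found. Phys. {\bf 39}, 307 (2009), arXiv:gr-qc/0701176.
\bibitem{Sil} A. Silva, {\em Facets of Gravity: A journey exploring spacetime from Planckian to cosmological scales}, arXiv:2610.40908, Sec.~11.1.3.
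\bibitem{BF} M. Ba\~{n}ados and P. G. Ferreira, Phys. Rev. Lett. {\bf 105}, 011101 (2010), arXiv:1006.1769.
\bibitem{Pop3} N. Pop{\l}awski, {\em Affine theory of gravitation}, arXiv:1203.0294.
\bibitem{Bak} B. B\k{a}k, {\em Theory of Gravity as Theory of Local Inertial Frames}, arXiv:2609.22354.
\bibitem{CL} J. L. Cervantes-Cota and D.-E. Liebscher, {\em On constructing purely affine theories with matter}, arXiv:1607.04250.
\bibitem{PH} J. F. Pleba\'{n}ski and S. Hacyan, J. Math. Phys. {\bf 20}, 1004 (1979).
\bibitem{Hall} G. S. Hall, Gen. Relativ. Gravit. {\bf 20}, 399 (1988).
\bibitem{Ded} P. Dedecker, in Lecture Notes in Mathematics, Vol.~570 (Springer, 1977), p.~395.
\bibitem{KS} O. Krupkov\'{a} and D. Smetanov\'{a}, Rend. Circ. Mat. Palermo, Ser. II, Suppl. {\bf 66}, 133 (2001).
\bibitem{Roc} R. T. Rockafellar, Proc. Symp. Pure Math. {\bf 18}, Part~1, 241 (1970).
\bibitem{BS} P. Bernard and S. Suhr, Commun. Math. Phys. {\bf 359}, 467 (2018), arXiv:1512.08410.
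\bibitem{FK2} M. Ferraris and J. Kijowski, Gen. Relativ. Gravit. {\bf 14}, 37 (1982).
\end{thebibliography}

\end{document}
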